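\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\Cart}{\mathbf{Cart}}

\begin{document}

\title{Natural operations on differential forms:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Navarro and Sancho \cite{NS} showed that every natural operation on differential forms of positive degree is a polynomial in the forms and their exterior differentials. We give a short proof that uses only calculus: the operation is evaluated on universal forms, whose symmetries leave no other possibility.

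The version of the theorem for manifolds of a fixed dimension is then deduced by a rescaling argument, under weaker hypotheses.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $P$ be a rule that produces a $q$-form $P(\omega_1,\dots,\omega_k)$ out of differential forms $\omega_1,\dots,\omega_k$, of fixed positive degrees $p_1,\dots,p_k$, on any smooth manifold. Suppose that
$$P(f^*\omega_1,\dots,f^*\omega_k)\,=\,f^*P(\omega_1,\dots,\omega_k)$$
for every smooth map $f$; neither linearity nor continuity is required. The main result of Navarro-Sancho (\cite{NS}, Thm.~3.3) asserts that
$$P(\omega_1,\dots,\omega_k)\,=\,\PP(\omega_1,\D\omega_1,\dots,\omega_k,\D\omega_k)$$
for exactly one anti-commutative polynomial $\PP$, homogeneous of degree $q$. Another version (\cite{NS}, Thm.~2.3) reaches the same conclusion for rules that are only defined in one dimension $n\geq q$, commute with local diffeomorphisms, and preserve smooth dependence on parameters. This paper contains a new proof of both versions.

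The problem goes back to Palais \cite{Palais}, who treated linear operations. His characterisation of the exterior differential was extended to non-linear operations by Krupka-Mikol\'a\v{s}ov\'a \cite{KM} and Kol\'a\v{r}-Michor-Slov\'ak (\cite{KMS}, Prop.~25.4), and operations on several $1$-forms were classified by Freed-Hopkins (\cite{FH}, Thm.~8.1; see also the exposition in \cite{ADH}). The proofs in \cite{FH} and \cite{NS} have three stages: the operation depends on finitely many derivatives (in \cite{NS}, by the Peetre-Slov\'ak theorem); it is a polynomial in those derivatives; and this polynomial is identified by the invariant theory of the general linear group. The later holomorphic version \cite{NNT} assumes the first stage and repeats the other two.

Our proof of the main result (Theorem \ref{Main}) needs none of these stages. It rests on the observation that every $p$-form on $\RR^m$ is an inverse image of
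$$\theta\,=\,\sum_{j=1}^N y_j\,\D x_{j1}\wedge\dots\wedge\D x_{jp}$$
for large $N$. Thus, taking $k=1$ for the moment, only $P(\theta)$ has to be computed, and this form inherits all the symmetries of $\theta$. Translations and rescalings of the coordinates show that it is a polynomial in the summands of $\theta$ and their differentials. Permutations of the summands then show that it is a polynomial in $\theta$ and $\D\theta$.

The version in fixed dimension (Theorem \ref{Fixed}) is obtained by extending the operation to all dimensions, which reverses the order followed in \cite{NS}. This step only requires the operation to be defined on global forms on $\RR^n$, to preserve smooth families and to commute with affine automorphisms; in particular, locality is not assumed.

Several ingredients have precedents. Testing an operator on monomial forms by simple changes of coordinates is classical in the linear case \cite{Palais}. For $p=1$, the form $\theta$ is the Liouville form, and its role here is analogous to that of the universal connections of Narasimhan-Ramanan \cite{NR}. Replacing coefficient functions by new coordinates is the device behind the finiteness of order in \cite{FH} and \cite{ADH}. Sums of monomial forms in disjoint variables are used in (\cite{NS}, Lemma~2.4) for the uniqueness of $\PP$, and our Lemma \ref{Independence} is a variant of that argument; the new point is that they also give its existence. Finally, Section \ref{SectionFixed} adapts the standard homogeneity arguments of (\cite{KMS}, Sect.~24). No result from these works is used in the proofs.

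\section{Preliminaries}

\subsection{Polynomial operations}

Throughout the paper, the integers $p_1,\dots,p_k\geq 1$ and $q\geq 0$ are fixed. For a smooth manifold $X$, we write
$$\E(X)\,:=\,\Omega^{p_1}(X)\oplus\dots\oplus\Omega^{p_k}(X)\ .$$
Inverse images of collections $\omega=(\omega_1,\dots,\omega_k)\in\E(X)$ are taken componentwise.

\begin{definition}
Let $A=\RR\{u_1,v_1,\dots,u_k,v_k\}$ be the free \textbf{anti-commutative algebra} on generators of degrees $\deg u_i=p_i$ and $\deg v_i=p_i+1$; its only relations are $ww'=(-1)^{\deg w\,\deg w'}w'w$ between generators. Let $A^q$ be its homogeneous component of degree $q$.
\end{definition}

A monomial
$$M_{a,b}\,:=\,u_1^{a_1}v_1^{b_1}\cdots u_k^{a_k}v_k^{b_k}$$
is non-zero precisely when no generator of odd degree is repeated, and the non-zero monomials are a basis of $A$.

\begin{notation}
For $\PP\in A$ and $\omega\in\E(X)$, we abbreviate
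$$\PP[\omega]\,:=\,\PP(\omega_1,\D\omega_1,\dots,\omega_k,\D\omega_k)\ ,$$
products being exterior products. Note that $f^*(\PP[\omega])=\PP[f^*\omega]$ for any smooth map $f$.
\end{notation}

\subsection{Universal forms}

Given an integer $N\geq 0$, consider the vector space
$$E_N\,:=\,\prod_{i=1}^k\,\prod_{j=1}^N\,\RR^{p_i+1}\ .$$
Its factors will be called \textbf{blocks}. The block $(i,j)$ has its own coordinates $y,x_1,\dots,x_{p_i}$ (we omit their indices $i,j$), and defines on $E_N$ the form
$$\beta_{i,j}\,:=\,y\,\D x_1\wedge\dots\wedge\D x_{p_i}\ .$$
For a set $I$ of coordinates of $E_N$, the exterior product of their differentials, in a fixed order, is denoted by $\D z_I$.

\begin{definition}
The \textbf{universal collection} $\theta=\theta^{(N)}\in\E(E_N)$ is given by
$$\theta_i\,:=\,\beta_{i,1}+\dots+\beta_{i,N}\qquad(i=1,\dots,k)\ .$$
\end{definition}

\begin{lemma}\label{Universal}
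If $N\geq 2^m$, then any $\omega\in\E(\RR^m)$ is equal to $f^*\theta^{(N)}$ for some smooth map $f\colon\RR^m\to E_N$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be the coordinates of $\RR^m$. Each $\omega_i$ is a sum of at most $N$ terms $g\,\D s_{l_1}\wedge\dots\wedge\D s_{l_{p_i}}$. Take the functions $(g,s_{l_1},\dots,s_{l_{p_i}})$ of the $j$-th term as the components of $f$ in the block $(i,j)$, and take zero in the blocks that are left over.
\end{proof}

Since $p_i\geq 1$, both $\beta_{i,j}$ and $\D\beta_{i,j}$ are divisible by the differential $\D x_1$ of their block. So, on expanding a monomial in the forms $\theta_i$ and $\D\theta_i$, any product that uses a block twice vanishes, and what remains is
\begin{equation}\label{Expansion}
M_{a,b}[\theta]\,=\,\sum_J\ \bigwedge_{i=1}^k\left(\,\bigwedge_{r=1}^{a_i}\beta_{i,J_i(r)}\ \wedge\bigwedge_{r=a_i+1}^{a_i+b_i}\D\beta_{i,J_i(r)}\right)\ .
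\end{equation}
Here $J=(J_1,\dots,J_k)$ runs over the $k$-tuples of injective maps
$$J_i\colon\{1,\dots,a_i+b_i\}\longrightarrow\{1,\dots,N\}\ .$$

The summands of (\ref{Expansion}) will be called \textbf{elementary forms} of type $(a,b)$, whether or not $M_{a,b}$ is zero. Up to sign, the elementary forms are the products obtained by choosing one of $1$, $\beta_{i,j}$, $\D\beta_{i,j}$ in each block. Each of them is a non-zero function times a single $\D z_I$, and the set $I$ determines the choice made in every block.

\begin{lemma}\label{Independence}
If $N\geq q$, then the linear map $A^q\to\Omega^q(E_N)$, $\PP\mapsto\PP[\theta^{(N)}]$, is injective.
\end{lemma}

\begin{proof}
Elementary forms of different types involve different $\D z_I$, so it suffices to see that $M_{a,b}[\theta]\neq 0$ for each non-zero monomial of degree $q$. The sum (\ref{Expansion}) is not empty, because $a_i+b_i\leq q\leq N$. Two summands with the same $\D z_I$ differ only in the order of factors coming from a repeated generator. Such factors have even degree, so the two summands are equal, and there is no cancellation.
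\end{proof}

\section{Main result: arbitrary smooth maps}

The whole computation is contained in the following statement.

\begin{lemma}\label{Invariant}
Let $\alpha$ be a $q$-form on $E_N$ that is invariant under every affine automorphism preserving $\theta$. Then $\alpha=\PP[\theta]$ for some $\PP\in A^q$.
\end{lemma}

\begin{proof}
Let $g\,\D z_I$ be a non-zero term in the coordinate expression of $\alpha$. We first show that it is a constant multiple of an elementary form.

Fix a block, with coordinates $y,x_1,\dots,x_p$, and let $\epsilon_0,\epsilon_1,\dots,\epsilon_p\in\{0,1\}$ be the number of times that $\D y,\D x_1,\dots,\D x_p$ occur in $\D z_I$. For $1\leq l\leq p$, consider the transformations
$$x_l\mapsto x_l+c\qquad\text{and}\qquad(y,x_l)\mapsto(ty,\,t^{-1}x_l)\qquad(c\in\RR,\ t\neq 0)\ ,$$
which leave the other coordinates fixed. They preserve $\theta$, and hence $\alpha$. As they multiply each coordinate differential by a constant, they preserve each term of $\alpha$.

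By the translations, $g$ does not depend on $x_1,\dots,x_p$; we write it as $g(y)$, omitting the variables of the other blocks. The rescalings give $t^{\epsilon_0-\epsilon_l}g(ty)=g(y)$, and therefore
$$g(y)\,=\,y^{\epsilon_l-\epsilon_0}\,g(1)\qquad(y\neq 0,\ \ l=1,\dots,p)\ .$$
Since $g$ is continuous and not identically zero, the exponent is non-negative and does not depend on $l$; that is, $\epsilon_0\leq\epsilon_1=\dots=\epsilon_p$. This leaves three cases, in which the variables of the block enter $g\,\D z_I$ exactly through the factor
$$1\ ,\qquad y\,\D x_1\wedge\dots\wedge\D x_p\qquad\text{or}\qquad\D y\wedge\D x_1\wedge\dots\wedge\D x_p\ .$$
This holds for every block, so $g\,\D z_I$ is a constant multiple of an elementary form.

Now let the product of symmetric groups $(S_N)^k$ act on $E_N$, the $i$-th factor permuting the blocks $(i,1),\dots,(i,N)$. This action preserves $\theta$, so $\alpha$ is equal to its own average over the group. The group permutes the indices $J$ in (\ref{Expansion}) transitively, so the average of an elementary form of type $(a,b)$ is a constant multiple of $M_{a,b}[\theta]$. Hence $\alpha$ is a linear combination of forms $M_{a,b}[\theta]$ of degree $q$.
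\end{proof}

\begin{notation}
We write $\Man$ for the category of smooth manifolds and smooth maps, and $\Cart$ for its full subcategory with objects $\RR^m$, $m\geq 0$. Both $\E$ and $\Omega^q$ are regarded as contravariant functors with values in sets. Thus a morphism of functors $P\colon\E\to\Omega^q$ is a family of maps $P\colon\E(X)\to\Omega^q(X)$ such that $P(f^*\omega)=f^*P(\omega)$ for every arrow $f$ of the category.
\end{notation}

\begin{theorem}[\cite{NS}, Thm.~3.3]\label{Main}
Let $P\colon\Omega^{p_1}\oplus\dots\oplus\Omega^{p_k}\to\Omega^q$ be a morphism of functors over $\Man$, or just over $\Cart$. There is a unique $\PP\in A^q$ such that
$$P(\omega_1,\dots,\omega_k)\,=\,\PP(\omega_1,\D\omega_1,\dots,\omega_k,\D\omega_k)$$
for all $\omega_1,\dots,\omega_k$ on every object of the category.
\end{theorem}

\begin{proof}
If $\tau^*\theta=\theta$, then $\tau^*P(\theta)=P(\tau^*\theta)=P(\theta)$. So, for each $N\geq q$, Lemma \ref{Invariant} provides $\PP_N\in A^q$ with $P(\theta^{(N)})=\PP_N[\theta^{(N)}]$. The inclusion $E_q\hookrightarrow E_N$ that puts zero in the additional blocks pulls $\theta^{(N)}$ back to $\theta^{(q)}$, and hence
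$$P(\theta^{(q)})\,=\,\PP_N[\theta^{(q)}]\ .$$
By Lemma \ref{Independence}, at most one element of $A^q$ satisfies this equation. This proves uniqueness, and shows that all the $\PP_N$ are the same polynomial $\PP$.

Given $\omega\in\E(\RR^m)$, write $\omega=f^*\theta^{(N)}$ with $N\geq q$, by Lemma \ref{Universal}. Then
$$P(\omega)\,=\,f^*P(\theta^{(N)})\,=\,f^*\big(\PP[\theta^{(N)}]\big)\,=\,\PP[\omega]\ .$$
On an arbitrary manifold $X$, it follows that $P(\omega)$ and $\PP[\omega]$ have the same inverse image under every open embedding $\RR^m\to X$, so they are equal.
\end{proof}

\section{Main result: fixed dimension}\label{SectionFixed}

Fix an integer $n\geq q$, and let $\Man_n$ be the category whose objects are the $n$-manifolds and whose arrows are the local diffeomorphisms.

\begin{definition}
A family of forms, or of maps, with parameter $t\in\RR^r$ is \textbf{smooth} if it is jointly smooth in the point and the parameter. A map $P\colon\E(\RR^n)\to\Omega^q(\RR^n)$ is \textbf{regular} if it takes smooth families to smooth families. A morphism of functors over $\Man_n$ is regular if its component on $\RR^n$ is so.
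\end{definition}

The regular morphisms of \cite{NS} preserve smooth families on every $n$-manifold, so they are regular in this sense.

\begin{notation}
In the next two statements, $P\colon\E(\RR^n)\to\Omega^q(\RR^n)$ is a regular map that commutes with inverse images by affine automorphisms of $\RR^n$. The coordinates of $\RR^n$ are $x_1,\dots,x_n$, and its standard basis is $e_1,\dots,e_n$.
\end{notation}

Our aim is to extend $P$ to $\Cart$. Given $\omega\in\E(\RR^m)$, we associate to each smooth map $f\colon\RR^n\to\RR^m$ the value at the origin
$$G(f)\,:=\,P(f^*\omega)_0\ \in\ \Lambda^q(\RR^n)^*\ .$$
By regularity, $G(f_t)$ is a smooth function of $t$ for any smooth family $f_t$. Moreover,
\begin{equation}\label{Linear}
G(f\circ L)\,=\,L^*G(f)\qquad\text{for every linear map }L\colon\RR^n\to\RR^n\ .
\end{equation}
Indeed, this holds by hypothesis if $L$ is invertible; in general, apply it to $L+t\,\mathrm{Id}$ and let $t\to 0$.

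\begin{lemma}\label{FirstOrder}
For fixed $\omega$, the value $G(f)$ depends only on $f(0)$ and on the first derivatives of $f$ at $0$.
\end{lemma}

\begin{proof}
By Taylor's formula, two maps with the same value and first derivatives at $0$ differ by $\sum x_ax_b\,g_{ab}$, for some smooth maps $g_{ab}\colon\RR^n\to\RR^m$. As $4x_ax_b=(x_a+x_b)^2-(x_a-x_b)^2$, it is enough to prove that
$$\delta\,:=\,G(f+\ell^2g)-G(f)$$
vanishes for all smooth maps $f,g$ and every non-zero linear function $\ell$.

Complete $\ell$ to a system of linear coordinates, and let $L_t$ be the linear map that multiplies the coordinate $\ell$ by $t$ and fixes the others. The function
$$\Phi(s,t)\,:=\,G\big(f\circ L_t+s\,\ell^2\,(g\circ L_t)\big)$$
is smooth on $\RR^2$, so (\ref{Linear}) gives
$$L_t^*\delta\,=\,\Phi(t^2,t)-\Phi(0,t)\,=\,O(t^2)\qquad\text{as }t\to 0\ .$$
But $L_t^*\delta$ is a polynomial of degree at most $1$ in $t$, because $\D\ell$ occurs at most once in an exterior monomial. Hence it is identically zero, and $\delta=L_1^*\delta=0$.
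\end{proof}

\begin{proposition}\label{Extension}
The map $P$ is the component on $\RR^n$ of a morphism of functors $\bar P\colon\E\to\Omega^q$ over $\Cart$.
\end{proposition}

\begin{proof}
Let $\omega\in\E(\RR^m)$ and let $G$ be as above. For $z,w_1,\dots,w_q\in\RR^m$, define
$$\bar P(\omega)_z(w_1,\dots,w_q)\,:=\,G(z+x_1w_1+\dots+x_qw_q)\,(e_1,\dots,e_q)\ .$$
This is a smooth function of $(z,w_1,\dots,w_q)$. By (\ref{Linear}), applied to transpositions and to diagonal maps, it is skew-symmetric in the $w_a$ and homogeneous of degree one in each of them. A smooth function with $\varphi(tw)=t\varphi(w)$ is linear, as one sees by differentiating at $t=0$. Therefore $\bar P(\omega)$ is a differential $q$-form on $\RR^m$.

Let $f\colon\RR^n\to\RR^m$ be any smooth map, and let $L$ be the coordinate projection of $\RR^n$ onto the span of $e_1,\dots,e_q$. By (\ref{Linear}), the value $G(f)(e_1,\dots,e_q)$ does not change if $f$ is replaced by $f\circ L$. By Lemma \ref{FirstOrder}, we may further replace $f\circ L$ by $f(0)+\sum_{a\leq q}x_a\,\partial_af(0)$. In other words,
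\begin{equation}\label{Characterisation}
\big(f^*\bar P(\omega)\big)_0(e_1,\dots,e_q)\,=\,P(f^*\omega)_0(e_1,\dots,e_q)\ .
\end{equation}

Now, a $q$-form $\eta$ on any $\RR^r$ is determined by the numbers $(f^*\eta)_0(e_1,\dots,e_q)$, where $f$ runs over the affine maps $\RR^n\to\RR^r$. If $h\colon\RR^r\to\RR^m$ is smooth, then (\ref{Characterisation}) shows that these numbers are $P(f^*h^*\omega)_0(e_1,\dots,e_q)$ both for $\eta=h^*\bar P(\omega)$ and for $\eta=\bar P(h^*\omega)$. So $\bar P$ is a morphism of functors.

On $\RR^n$ itself, the affine automorphisms $f$ suffice to determine a $q$-form. For these we have $P(f^*\omega)=f^*P(\omega)$, so (\ref{Characterisation}) yields $\bar P(\omega)=P(\omega)$.
\end{proof}

\begin{theorem}[cf.\ \cite{NS}, Thm.~2.3]\label{Fixed}
Let $0\leq q\leq n$, and let $P$ be either
\begin{enumerate}
\item[(a)] a regular map $\E(\RR^n)\to\Omega^q(\RR^n)$ that commutes with inverse images by affine automorphisms, or
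\item[(b)] a regular morphism of functors $\Omega^{p_1}\oplus\dots\oplus\Omega^{p_k}\to\Omega^q$ over $\Man_n$.
\end{enumerate}
Then there is a unique $\PP\in A^q$ such that, for all $\omega_1,\dots,\omega_k$,
$$P(\omega_1,\dots,\omega_k)\,=\,\PP(\omega_1,\D\omega_1,\dots,\omega_k,\D\omega_k)\ .$$
\end{theorem}

\begin{proof}
In case (a), the existence of $\PP$ follows from Proposition \ref{Extension} and Theorem \ref{Main}. In case (b), apply (a) to the component on $\RR^n$; the formula passes to any $n$-manifold $X$ through the open embeddings $\RR^n\to X$.

For uniqueness, let $\PP\in A^q$ be non-zero. The $q$-form $\PP[\theta^{(q)}]$ is non-zero by Lemma \ref{Independence}. Since $n\geq q$, so is its inverse image $\PP[f^*\theta^{(q)}]$ under a suitable affine map $f\colon\RR^n\to E_q$. Thus $\PP$ defines a non-zero operation on $\RR^n$.
\end{proof}

In particular, we recover the characterisation of the exterior differential given in \cite{Palais}, \cite{KM} and \cite{KMS}.

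\begin{corollary}
For $1\leq p<n$, every regular morphism of functors $\Omega^p\to\Omega^{p+1}$ over $\Man_n$ is a constant multiple of $\D$.
\end{corollary}

\begin{proof}
The monomials of degree $p+1$ in $\RR\{u,v\}$ are $v$ and, when $p=1$, also $u^2$. The latter is zero, since $u$ then has odd degree.
\end{proof}

\begin{thebibliography}{0}

\bibitem{ADH} Amabel, A.; Debray, A.; Haine, P. J.: \emph{Differential cohomology: categories, characteristic classes, and connections}, arXiv:2109.12250

\bibitem{FH} Freed, D. S.; Hopkins, M. J.: \emph{Chern-Weil forms and abstract homotopy theory}, Bull. Amer. Math. Soc. \textbf{50}, 431--468 (2013)

\bibitem{KMS} Kol\'a\v{r}, I.; Michor, P. W.; Slov\'ak, J.: \emph{Natural operations in differential geometry}, Springer-Verlag, Berlin (1993)

\bibitem{KM} Krupka, D.; Mikol\'a\v{s}ov\'a, V.: \emph{On the uniqueness of some differential invariants: $d$, $[\,,]$, $\nabla$}, Czechoslovak Math. J. \textbf{34}, 588--597 (1984)

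\bibitem{NR} Narasimhan, M. S.; Ramanan, S.: \emph{Existence of universal connections}, Amer. J. Math. \textbf{83}, 563--572 (1961)

\bibitem{NNT} Navarro, A.; Navarro, J.; Tejero Prieto, C.: \emph{Natural operations on holomorphic forms}, arXiv:1610.04559

\bibitem{NS} Navarro, J.; Sancho, J. B.: \emph{Natural operations on differential forms}, arXiv:1412.0840

\bibitem{Palais} Palais, R. S.: \emph{Natural operations on differential forms}, Trans. Amer. Math. Soc. \textbf{92}, 125--141 (1959)

\end{thebibliography}

\end{document}
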